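\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Ell}{{\rm Ell}}
\newcommand{\Hyp}{{\rm Hyp}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Spaces of first-order systems]{Spaces of real first-order elliptic and\\
hyperbolic systems in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the connected components of the space of real elliptic systems of $N$
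first-order equations in three variables, for every $N$. This solves Gelfand's
homotopy classification problem for such systems. The same method classifies
strictly hyperbolic systems in two space variables and shows that each of them
can be deformed into a symmetric one.
\end{abstract}

\maketitle

\section{Introduction.}

The standard first-order elliptic system in three variables is that of Moisil
and Teodorescu. It consists of four real equations, and its symbol $D(\xi)$ is
left multiplication by the quaternion $\xi_0i+\xi_1j+\xi_2k$. We shall prove
that, up to deformation and changes of sign, every real first-order elliptic
system with constant coefficients in three variables is a direct sum of copies
of $D$.

The problem of listing the connected components of the space of elliptic
systems of given order and size goes back to Gelfand, Petrovskii and Shilov
\cite{GPS,Gel}. If the order is allowed to grow, polynomial approximation turns
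it into a question about continuous symbols. With the order fixed, there is no
general reason for homotopic symbols to give homotopic systems. In two
variables the answer is known, see Frolov \cite{Fro} and Le Khyu Zien and
Shevchenko \cite{LS}. In three or more variables, the results known to us
estimate the number of components \cite{Sh2}, or treat systems of small size or
of a special algebraic form \cite{Sh1,Uss}. We settle the case of real
first-order systems of arbitrary size in three variables. Our method does not
cover higher orders or more variables.

Let $\cM$ be the vector space of symbols
\[ P(\xi)=\xi_0A_0+\xi_1A_1+\xi_2A_2, \]
where the $A_i$ are real $N\times N$ matrices. The group
$G=\GL_N(\R)\times\GL_N(\R)$ acts on $\cM$ by left and right multiplication.
The equation $\det P=0$ defines the characteristic curve of $P$ in the
projective plane. A real curve will be called smooth if it has no singular
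points, real or complex. A smooth curve of degree $N$ has genus
$g=\frac12(N-1)(N-2)$. We write $\cM(C)$ for the set of symbols with
characteristic curve $C$. Its algebraic description is classical; see Vinnikov
\cite{V1} and, for an arbitrary ground field, Beauville.

\begin{thm}{\rm \cite[Propositions 3.1 and 3.3]{Bea}}\label{thm:det}
Let $C$ be a smooth real plane curve of degree $N$. The assignment
\[ P\mapsto {\rm coker}\,\bigl(P:\cO(-2)^N\rightarrow\cO(-1)^N\bigr) \]
is a bijection from $\cM(C)/G$ to the set of line bundles on $C$ which are
defined over $\R$, have degree $g-1$ and have no non-zero sections. As $C$
varies, it is a morphism to the relative Picard variety, and it is the quotient
by a free and proper action of $(\GL_N\times\GL_N)/\GL_1$ onto the complement
of the theta divisor.
\end{thm}

Our task is to see how the theta divisor cuts the real tori of the Picard
variety. We begin with the outcome for elliptic systems.

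\begin{defn}
The space $\Ell_N\subset\cM$ consists of the symbols $P$ such that $P(\xi)$ is
invertible for all $\xi\in\R^3\setminus0$.
\end{defn}

\begin{thm}\label{thm:ell}
The space $\Ell_N$ is empty unless $N=4k$, and then it has exactly four
connected components. They contain the symbols
\[ D^{\oplus k},\quad RD^{\oplus k},\quad D^{\oplus k}R,\quad RD^{\oplus k}R,
\qquad R={\rm diag}(-1,1,\ldots,1). \]
Two symbols lie in one component if and only if they are homotopic as odd
continuous maps $S^2\rightarrow\GL_N(\R)$.
\end{thm}

\begin{rem}
$\Ell_N$ is also the space of nonsingular bilinear maps
$\R^3\times\R^N\rightarrow\R^N$.
\end{rem}

Next we turn to the systems $u_t+Au_x+Bu_y=0$.

\begin{defn}
The space $\Hyp_N$ of strictly hyperbolic systems consists of the pairs $(A,B)$
of real $N\times N$ matrices such that $A\cos t+B\sin t$ has $N$ distinct real
eigenvalues for every $t$.
\end{defn}

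The characteristic polynomial of such a pair is also that of a pair of
symmetric matrices. This was conjectured by Lax \cite{L1} and follows from the
theorem of Helton and Vinnikov \cite{HV,LPR}. For $N\geq3$ the pair itself is
in general not similar to a symmetric one. It can, however, always be deformed
into one.

\begin{thm}\label{thm:hyp}
Let $N\geq4$ and $m=\lfloor N/2\rfloor$. The space $\Hyp_N$ has $2^m+2$
connected components if $N$ is even and $2^m+1$ if $N$ is odd. Each component
contains a pair of symmetric matrices.
\end{thm}

The components are distinguished by the monodromy of the eigenvectors, lifted
to $\Spin(N)$. In both theorems, two systems in the same component that have
the same determinant can be joined without changing the determinant, provided
it defines a smooth curve.

Section 2 contains the main observation: away from its singular points, the
theta divisor meets each real torus in a connected hypersurface. In section 3
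we let the curve vary. Theorems~\ref{thm:ell} and~\ref{thm:hyp} are proved in
sections 4 and 5. Section 6 is not needed for either of them; there we count
the components of $\cM(C)/G$ for an arbitrary smooth curve of degree at least
four.

\section{Real divisors and the theta divisor.}

In this section $C$ is a non-hyperelliptic compact Riemann surface of genus
$g\geq3$ with an antiholomorphic involution $\sigma:p\mapsto\bar p$. Smooth
real plane curves of degree $N\geq4$ are of this kind. Let $C_1,\ldots,C_r$ be
the circles which form the real locus $C(\R)$; we allow $r=0$. The curve is
called dividing if $C\setminus C(\R)$ is disconnected.

A divisor is real if it is $\sigma$-invariant. Its parity is the vector
$w\in(\Z/2)^r$ of the degrees of its restrictions to the circles $C_j$, reduced
modulo 2. Denote by $|w|$ the number of non-zero entries of $w$, and by
$\Div^k_w$ the space of effective real divisors of degree $k$ and parity $w$.
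The first two propositions are classical, see \cite{GH}.

\begin{prop}\label{prop:div}
The space $\Div^k_w$ is non-empty if and only if $|w|\leq k$ and
$|w|\equiv k\pmod2$. It is then a connected closed manifold of dimension $k$.
\end{prop}
\begin{proof}
Effective real divisors are the real points of the smooth variety $S^kC$, and
the parity is locally constant on them. Two points on the same circle can be
brought together and then moved off $C(\R)$ as a conjugate pair. So any divisor
can be deformed until it has one point on each circle with $w_j=1$, the other
points forming conjugate pairs. Such divisors are the image of the connected
space $\prod_{w_j=1}C_j\times C^{(k-|w|)/2}$.
\end{proof}

If two real divisors are linearly equivalent, their difference is the divisor
of a real function, by Hilbert's Theorem 90. Such a function changes sign an
even number of times on each circle, so the two divisors have the same parity.
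Let $T_w\subset\Pic^{g-1}(C)$ be the set of classes of real divisors of parity
$w$, and let $T(C)$ be the union of the $T_w$. Thus $T(C)$ is the set of line
bundles of degree $g-1$ defined over $\R$.

\begin{prop}\label{prop:tori}
The set $T_w$ is non-empty if and only if $|w|\equiv g-1\pmod2$. It is then a
connected component of the real locus of $\Pic^{g-1}(C)$, and hence a
$g$-dimensional torus.
\end{prop}
\begin{proof}
Fix a real divisor $H$ of large degree and parity zero, and put
$k=g-1+\deg H$. The map $E\mapsto E-H$ from $S^kC$ to $\Pic^{g-1}(C)$ is a
submersion, and so is its restriction to real points. The image of $\Div^k_w$
is therefore open, closed and connected in the real locus. This image is $T_w$,
because a real line bundle with a non-zero section has a non-zero real section.
\end{proof}

Let $\Theta\subset\Pic^{g-1}(C)$ be the theta divisor, which consists of the
bundles with $h^0>0$. It is defined over $\R$. The real points of
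$\cO(\Theta)$ form a real line bundle $\Lambda$ over $T_w$, with a section
$\theta$ whose zero set is $\Theta\cap T_w$. This zero set is the image of
$\Div^{g-1}_w$, so it is non-empty exactly when $|w|\leq g-1$.

\begin{prop}\label{prop:main}
Let $T_w$ be non-empty. If $|w|\leq g-1$ and $\Lambda$ is trivial over $T_w$,
then $T_w\setminus\Theta$ has two connected components, given in a
trivialization by $\theta>0$ and $\theta<0$. Otherwise $T_w\setminus\Theta$ is
connected and non-empty.
\end{prop}
\begin{proof}
We may assume that $|w|\leq g-1$. Let $W^j\subset\Pic^{g-1}(C)$ be the locus
where $h^0\geq j+1$. Since $C$ is not hyperelliptic, the theorems of Clifford
and Martens \cite[Chapter IV, \S5]{ACGH} give
\[ \dim W^j\leq g-2-2j\qquad\mbox{for } j\geq1, \]
where a negative dimension means that the locus is empty. The fibres of the
Abel map $a:S^{g-1}C\rightarrow\Theta$ over $W^j\setminus W^{j+1}$ have
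dimension $j$. Hence $\dim a^{-1}(W^1)\leq g-3$.

The real points of a complex variety of dimension $d$ form a semialgebraic set
of dimension at most $d$. Removing a closed semialgebraic set of codimension at
least two does not disconnect a manifold. By Propositions~\ref{prop:div}
and~\ref{prop:tori}, both
\[ X=T_w\setminus W^1\qquad\mbox{and}\qquad
\Div^{g-1}_w\setminus a^{-1}(W^1) \]
are therefore connected and non-empty. The image of the second space is
$Y=X\cap\Theta$, so $Y$ is connected. By Riemann's singularity theorem
\cite[Chapter VI, \S1]{ACGH}, $\Theta$ is smooth outside $W^1$. Thus $Y$ is a
closed smooth hypersurface in $X$, along which $\theta$ vanishes transversally.

We have $X\setminus Y=T_w\setminus\Theta$. The Thom isomorphism gives an exact
sequence with coefficients in $\Z/2$:
\[ H_1(X)\rightarrow H_0(Y)\rightarrow H_0(X\setminus Y)\rightarrow
H_0(X)\rightarrow0. \]
Here $H_0(Y)=H_0(X)=\Z/2$, and the first map is the intersection number with
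$Y$, that is, evaluation of the first Stiefel--Whitney class of $\Lambda$.
Every loop in $T_w$ can be moved into $X$, so this map is zero if and only if
$\Lambda$ is trivial over $T_w$. In that case $X\setminus Y$ has two
components, and $\theta$ takes both signs. Otherwise it has one component.
\end{proof}

We compute the monodromy of $\Lambda$ along two kinds of loops. Fix
$L\in T_w\setminus\Theta$.

\begin{prop}\label{prop:loops}
{\rm a)} Let $p_0\in C_j$, and let $p$ run once around $C_j$. Then $\Lambda$ is
trivial along the loop $L(p_0-p)$ if and only if $w_j=1$.

{\rm b)} Let $p_0$ be a non-real point, and let $p$ run along a path in
$C\setminus C(\R)$ from $p_0$ to $p_1$, where $p_1=p_0$ or $p_1=\bar p_0$. Then
$\Lambda$ is trivial along the loop $L(p_0+\bar p_0-p-\bar p)$ if and only if
$p_1=p_0$.
\end{prop}
\begin{proof}
We use the determinantal equation of $\Theta$ \cite[Chapter IV, \S3]{ACGH}.
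Suppose that $M$ has degree $g-1+k$ and $h^1(M)=0$. Then the pull-back of
$\Theta$ under the map $E\mapsto M(-E)$, $E\in S^kC$, is the divisor of the
determinant of the evaluation map $H^0(M)\rightarrow H^0(M|_E)$.

For a), take $M=L(p_0)$. It has a unique section up to scale, and the pull-back
of $\Theta$ to $C$ is the divisor of this section. The degree of that divisor
on $C_j$ is $w_j+1$ modulo 2.

For b), take $M=L(p_0+\bar p_0)$, choose a real basis $s_1,s_2$ of $H^0(M)$,
and put $f=s_1/s_2$. Since $h^0(L)=0$, no non-zero real section vanishes at
$p_0$. So $f(p_0)$ is finite and not real. We may move the path so that it
avoids the zeros of $s_2$. Away from these zeros and from the diagonal, the
pull-back of $\Theta$ under $(p,q)\mapsto M(-p-q)$ is the divisor of
$(f(p)-f(q))/2i$. Setting $q=\bar p$, we obtain a trivialization of $\Lambda$
along the path in which $\theta=\im f(p)$. At both ends of the path $\theta$ is
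the same non-zero vector $\theta(L)$. So the monodromy is the sign of
$\im f(p_1)/\im f(p_0)$. This ratio is $1$ if $p_1=p_0$ and $-1$ if
$p_1=\bar p_0$.
\end{proof}

Combining the last two propositions, we obtain

\begin{prop}\label{prop:conn}
The space $T_w\setminus\Theta$ has at most two components. It is connected
unless $C$ is dividing and $w=(1,\ldots,1)$. In particular, it is connected if
$C$ has no real points.
\end{prop}

\section{Varying the characteristic curve.}

The characteristic curve of an elliptic or strictly hyperbolic system has no
real singular points. If it is singular at all, it is therefore singular at two
conjugate points. We first check that such systems can be ignored.

\begin{prop}\label{prop:codim}
Let $N\geq3$. The complex ternary forms of degree $N$ with at least two
singular points lie in a subvariety of codimension at least two. The same is
true of the complex symbols $P$ whose determinant has at least two singular
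points.
\end{prop}
\begin{proof}
Pairs of points in the plane depend on four parameters. So it is enough to show
that being singular at both $(1:0:0)$ and $(0:1:0)$ is a condition of
codimension at least six. For forms, it says that six different coefficients
vanish.

The form $\det P$ is singular at $(1:0:0)$ in two cases. Either $A_0$ has
corank at least two, which is a condition of codimension four; or $A_0$ has
corank one and
\[ u_0A_1v_0=u_0A_2v_0=0, \]
where $u_0$ and $v_0$ span its left and right kernels. The same holds at
$(0:1:0)$, with the indices $0$ and $1$ exchanged.

If both $A_0$ and $A_1$ have corank at least two, the codimension is $8$. If
only one does, the codimension is at least $4+1+1$, the last condition being
the one on $A_2$. Suppose that both have corank one, which is two conditions.
Such pairs $(A_0,A_1)$ form a fibre bundle over the space of the four lines
$[u_0],[v_0],[u_1],[v_1]$. There are three possibilities.

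a) $[u_0]\neq[u_1]$ and $[v_0]\neq[v_1]$. With the lines fixed, we get one
non-trivial linear condition on $A_0$, one on $A_1$, and two independent ones
on $A_2$. The total is $6$.

b) Exactly one of the pairs of lines coincides. This is $N-1$ conditions, and
there are still two independent conditions on $A_2$. The total is $N+3\geq6$.

c) Both pairs coincide. This is $2N-2$ conditions, and the total is at least
$2N\geq6$.
\end{proof}

Let $U$ be an open set of real forms, or of real symbols, whose curves have no
real singular points. By the proposition, the elements with smooth curves are
dense in $U$, and their inclusion in $U$ is a bijection on connected
components.

For an open set $\mathcal B$ of smooth real curves, let $\cM(\mathcal B)$ be
the union of the sets $\cM(C)$ with $C\in\mathcal B$.

\begin{prop}\label{prop:family}
Let $N\geq4$, let $\mathcal B$ be connected, and let $C\in\mathcal B$.

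{\rm a)} The orbits of $G$ on $\pi_0\cM(C)$ correspond bijectively to the
components of $T(C)\setminus\Theta$.

{\rm b)} Every component of $\cM(\mathcal B)$ meets $\cM(C)$.
\end{prop}
\begin{proof}
Let $\cT$ be the union of the sets $T(C')$, $C'\in\mathcal B$. The proof of
Proposition~\ref{prop:tori} works in families, with a high even power of
$\cO(1)$ in place of $H$. It shows that $\cT$ is open and closed in the real
locus of the relative Picard variety over $\mathcal B$, and that the parity is
locally constant on $\cT$. So $\cT\rightarrow\mathcal B$ is a proper
submersion, and hence a fibre bundle.

By Theorem~\ref{thm:det}, the map
$\cM(\mathcal B)\rightarrow\cT\setminus\Theta$ is a surjective submersion whose
fibres are the orbits of $G$. In particular it is open, and so is its
restriction over $T(C)\setminus\Theta$. For both maps, the components of the
target are therefore the $G$-orbits of components of the source. This proves
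a). It also reduces b) to showing that each component of $\cT\setminus\Theta$
projects onto $\mathcal B$.

Over a small ball $U\subset\mathcal B$, the space $\cT$ is a disjoint union of
products $U\times T_w$. The bundle $\Lambda$ and the section $\theta$ are
defined on all of $\cT$, so the same alternative of
Proposition~\ref{prop:main} holds on all the fibres of $U\times T_w$. In the
first alternative, each of the sets $\theta>0$ and $\theta<0$ is open and has
non-empty connected fibres over $U$. In the second, this is true of the set
$\theta\neq0$. An open set with this property is connected. Hence each
component of $\cT|_U\setminus\Theta$ projects onto $U$. It follows that the
image of a component of $\cT\setminus\Theta$ is open and closed in
$\mathcal B$.
\end{proof}

\section{Spaces of elliptic systems.}

An elliptic symbol trivializes the sum of $N$ copies of the tautological line
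bundle over ${\bf RP}^2$. The Stiefel--Whitney classes of this sum vanish only
if $N$ and $\binom N2$ are even, so $N$ is divisible by four. From now on in
this section $N=4k$.

Let $e_1,\ldots,e_N$ be the standard generators of the Clifford algebra, with
$e_i^2=-1$. We regard $\Spin(N)$ as a subgroup of the universal cover of
$\GL^+_N(\R)$, which has two sheets. The preimages of $-I$ are $\pm\omega$,
where $\omega=e_1\cdots e_N$.

An odd continuous map $P:S^2\rightarrow\GL_N(\R)$ has two homotopy invariants.
The first is $\epsilon(P)=\sign\det P$. To define the second, consider the path
\[ P(\cos t,\sin t,0)\,P(1,0,0)^{-1},\qquad 0\leq t\leq\pi, \]
which goes from $I$ to $-I$. Its lift starting at $1$ ends at $\chi(P)\omega$,
where $\chi(P)=\pm1$.

Replacing $P$ by $XPY$, with $X$ and $Y$ invertible, conjugates this path by
$X$. Conjugation by a reflection lifts to an automorphism which sends $\omega$
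to $-\omega$. Hence
\begin{equation}\label{eq:signs}
\chi(XPY)=\sign(\det X)\,\chi(P),\qquad
\epsilon(XPY)=\sign(\det XY)\,\epsilon(P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Let $\mathcal B$ be the set of smooth curves of degree $N$ without real points.
Positive forms make up an open convex cone. By Proposition~\ref{prop:codim},
$\mathcal B$ is therefore connected and
$\pi_0\cM(\mathcal B)=\pi_0\Ell_N$.

Take $C\in\mathcal B$. Since $r=0$ and $g-1=2k(4k-3)$ is even, $T(C)$ is a
single torus. By Proposition~\ref{prop:conn}, $T(C)\setminus\Theta$ is
connected. Proposition~\ref{prop:family} now shows that the group
$\pi_0G=(\Z/2)^2$ acts transitively on $\pi_0\cM(C)$ and on $\pi_0\Ell_N$. So
each of these sets has at most four elements. By (\ref{eq:signs}), the
invariant $(\epsilon,\chi)$ maps each of them bijectively onto $\{\pm1\}^2$,
and it takes four different values on the symbols listed in the theorem.
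\end{proof}

The proof also shows that homotopic symbols $P_0,P_1\in\cM(C)$ are joined by a
path $P_t$ in $\cM(C)$. Along it, $\det P_t=c_t\det P_0$ with $c_t>0$. If
$\det P_1=\det P_0$, the path $c_t^{-1/N}P_t$ joins them and has constant
determinant.

\section{Spaces of strictly hyperbolic systems.}

Let $N\geq4$ and $m=\lfloor N/2\rfloor$. Put $h_N=2^m+2$ for $N$ even and
$h_N=2^m+1$ for $N$ odd. We identify a pair $(A,B)$ with the symbol
$\xi_0I+\xi_1A+\xi_2B$.

\begin{prop}\label{prop:upper}
Let $C$ be a smooth curve which is the characteristic curve of a point of
$\Hyp_N$. Then $\Hyp_N\cap\cM(C)$ has at most $h_N$ components, and it meets
every component of $\Hyp_N$.
\end{prop}
\begin{proof}
Consider the forms $F$ of degree $N$ such that $F(1,0,0)=1$ and
$F(\cdot,\xi_1,\xi_2)$ has $N$ distinct real roots for all real
$(\xi_1,\xi_2)\neq0$. By Nuij's theorem \cite{Nui}, they form a connected open
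subset of the hyperplane $F(1,0,0)=1$. By Proposition~\ref{prop:codim}, the
smooth curves which they define form a connected open set $\mathcal B$, and we
may discard the pairs with singular curves.

Each $P\in\cM(\mathcal B)$ is uniquely the product of the invertible matrix
$A_0$ and a point of $\Hyp_N$. Orbits of $G$ then correspond to similarity
classes of pairs. So Proposition~\ref{prop:family} gives the second assertion.
It also identifies the components of $\Hyp_N\cap\cM(C)$, taken up to
similarity, with those of $T(C)\setminus\Theta$.

The ordered eigenvalues of $A\cos t+B\sin t$ satisfy
$\lambda_i(t+\pi)=-\lambda_{N+1-i}(t)$, so $C$ has $r=\lceil N/2\rceil$ real
circles. There are $2^{r-1}$ tori $T_w$, and by Proposition~\ref{prop:conn} the
space $T(C)\setminus\Theta$ has at most $2^{r-1}+1$ components. Finally, the
group ${\rm PGL}_N(\R)$ has two components if $N$ is even and one if $N$ is
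odd.
\end{proof}

It remains to find symmetric pairs in $h_N$ different components. As in Lax's
argument in \cite{L2}, we follow the eigenvectors through half a turn.

Let $V(t)$, $0\leq t\leq\pi$, be a continuous family of matrices with positive
determinant whose columns are unit eigenvectors of $A\cos t+B\sin t$, in
increasing order of the eigenvalues. Then $W=V(0)^{-1}V(\pi)$ is an
antidiagonal matrix with entries $\pm1$ and determinant $1$. Lift the path
$V(0)^{-1}V(t)$ to the universal cover of $\GL^+_N(\R)$, starting at $1$. Its
endpoint $z$ belongs to the set $Z\subset\Spin(N)$ of lifts of such
antidiagonal matrices.

Let $Q$ be the group of even Clifford monomials with signs. It has order $2^N$
and is the preimage of the diagonal subgroup of ${\rm SO}(N)$, so $Z$ is a
coset of $Q$. Another choice of $V$ conjugates $z$ by an element of $Q$. The
$Q$-conjugacy class of $z$ is therefore constant on each component of $\Hyp_N$.
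We write $\re z$ for the coefficient of $1$ in $z$; it is invariant under
conjugation.

\begin{prop}\label{prop:classes}
The set $Z$ contains at least $h_N$ classes under conjugation by $Q$.
\end{prop}
\begin{proof}
For $i\leq m$ put $i'=N+1-i$. The matrix $W$ preserves the plane spanned by
$e_i$ and $e_{i'}$. Its determinant $\delta_i$ on this plane is an invariant of
the class. For $N$ odd, all $2^m$ sign vectors $\delta$ occur, and the middle
entry of $W$ is $\prod\delta_i$. For $N$ even, the $2^{m-1}$ vectors with
$\prod\delta_i=1$ occur.

If $\delta=(1,\ldots,1)$, then $W$ is a product of $m$ commuting quarter turns,
and
\[ z=\pm\prod_{i\leq m}\frac{1\pm e_ie_{i'}}{\sqrt2},\qquad
\re z=\pm2^{-m/2}. \]
The sign of $\re z$ gives one more class. This proves the claim for $N$ odd.

For $N$ even there is also the invariant $\prod_{i\leq m}W_{ii'}$, since
conjugation by a diagonal sign matrix multiplies this product by the
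determinant of that matrix. Conjugation by the reflection $R$ reverses it,
while preserving $\delta$ and $\re z$. So there are at least $2(2^{m-1}+1)$
classes.
\end{proof}

\begin{prop}\label{prop:sym}
Every element of $Z$ is obtained from a strictly hyperbolic pair of symmetric
matrices.
\end{prop}
\begin{proof}
Choose $a_1<\ldots<a_N$ and $b_1,\ldots,b_N$ so that the slopes
$(b_j-b_i)/(a_j-a_i)$, $i<j$, are distinct. Any two of the functions
$a_i\cos t+b_i\sin t$ then cross exactly once on $(0,\pi)$, and transversally.
The $\ell=\binom N2$ crossing times $t_{ij}$ are distinct. Put
\[ A={\rm diag}(a_i),\qquad B={\rm diag}(b_i)+\eta S, \]
where $S$ is symmetric with entries $\pm1$, and $\eta>0$ is small.

Away from the crossing times the eigenvalues are simple, and $V(t)$ is close to
a signed permutation matrix. We take $V(0)=I$. On a short interval around
$t_{ij}$, the two eigenvalues concerned stay away from the others. Their
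invariant plane has an orthonormal basis which depends smoothly on $(t,\eta)$
and equals $(e_i,e_j)$ for $\eta=0$. In this basis the traceless part of the
operator is
$\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$, where
\[ x=c(t)+O(\eta),\qquad
y=\eta\bigl(S_{ij}\sin t_{ij}+O(t-t_{ij})+O(\eta)\bigr), \]
and $c$ has a simple zero at $t_{ij}$. For small $\eta$ the vector $(x,y)$ does
not vanish, so the pair is strictly hyperbolic. As $\eta\rightarrow0$, this
vector makes half a turn on the interval, in a direction governed by $S_{ij}$.
The two eigenvectors thus make a quarter turn, in either direction that we
wish.

Suppose that the $k$th crossing involves the eigenvalues in positions $n_k$ and
$n_k+1$. Choosing the entries of $S$ in the order of the crossings, we obtain
all the products
\[ z=u_1\cdots u_\ell,\qquad
u_k=\frac{1+\varepsilon_ke_{n_k}e_{n_k+1}}{\sqrt2},\qquad
\varepsilon_k=\pm1. \]
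Let $\nu(z)$ be the number of sign sequences which give $z\in Z$. We have to
show that $\nu(z)>0$. The formula for $\nu(z)$ is a special case of a theorem
of Alves and Saldanha \cite[Theorem 4]{AS}; we include the short calculation.

If the $k$th crossing occurs at $t_{ij}$, then conjugation by
$u_1\cdots u_{k-1}$ takes $e_{n_k}e_{n_k+1}$ to $\pm e_ie_j$. So changing
$\varepsilon_k$ multiplies $z$ on the left by $\pm e_ie_j$. These elements
generate $Q/\{\pm1\}\cong(\Z/2)^{N-1}$. The map from sign sequences to
$Z/\{\pm1\}$ is therefore affine and surjective, and
\[ \nu(z)+\nu(-z)=2^{\ell-N+1}. \]
Give the even Clifford algebra the scalar product in which the monomials are
orthonormal. Multiplication by elements of $\Spin(N)$ preserves it, so $Z$
consists of an orthonormal basis and its negatives. The sum of all $2^\ell$
products is the scalar $2^{\ell/2}$. Taking its scalar product with $z$ gives
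\[ \nu(z)-\nu(-z)=2^{\ell/2}\re z. \]
Hence $\nu(z)=2^{\ell-N}+2^{\ell/2-1}\re z$. For $N\geq4$ we have
$\ell-N\geq\ell/2-1$. Also $|\re z|<1$, since $z$ is a unit vector different
from $\pm1$. So $\nu(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
By Propositions~\ref{prop:classes} and~\ref{prop:sym}, at least $h_N$
components of $\Hyp_N$ contain symmetric pairs. By
Proposition~\ref{prop:upper}, there are no other components.
\end{proof}

All the inequalities above are thus equalities. In particular, the class of $z$
determines the component, and for a smooth characteristic curve $C$ the
inclusion of $\Hyp_N\cap\cM(C)$ in $\Hyp_N$ is a bijection on components.

\begin{rem}
For $N=3$ the set $T(C)$ consists of two circles and $\Theta$ is a point. The
proofs of Propositions~\ref{prop:family} and~\ref{prop:upper} then show that
$\Hyp_3$ has at most two components. Both values of $\delta_1$ are realized by
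symmetric pairs, since $\nu(z)+\nu(-z)>0$. So there are exactly two components,
and each contains a symmetric pair. For $N\leq2$ every strictly hyperbolic pair
is similar to a symmetric one, by a matrix of positive determinant: diagonalize
$A$ and rescale the basis.
\end{rem}

\section{Determinantal representations of a fixed curve.}

Proposition~\ref{prop:conn} leaves one torus undecided. Settling it gives the
number of deformation classes of real linear determinantal representations of
any smooth curve with real points.

\begin{thm}\label{thm:curve}
Let $C$ be a smooth real plane curve of degree $N\geq4$ and genus $g$, with
$r\geq1$ real circles. The space $\cM(C)/G$ has $2^{r-1}+1$ connected
components if $C$ is dividing and $r<g+1$. In all other cases it has $2^{r-1}$.
\end{thm}
\begin{proof}
There are $2^{r-1}$ tori $T_w$. By Propositions~\ref{prop:conn}
and~\ref{prop:family}, only the case of a dividing curve and $w=(1,\ldots,1)$
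needs attention. For a dividing curve $r\leq g+1$ and $r\equiv g+1\pmod2$, so
this torus exists. If $r=g+1$, it does not meet $\Theta$. Otherwise
$|w|\leq g-1$, and by Proposition~\ref{prop:main} it is enough to show that
$\Lambda$ is trivial over $T_w$.

The group $H_1(T_w,\Z)$ is the $\sigma$-invariant part of $H_1(C,\Z)$. Let
$C_+$ be one of the halves of $C$. By Proposition~\ref{prop:loops}, $\Lambda$
is trivial along the classes $[C_j]$ and along the classes
$\gamma+\sigma\gamma$ with $\gamma\in H_1(C_+,\Z)$. We claim that these
generate the invariant part.

Let $x$ be an invariant class. Since $\sigma$ reverses intersection numbers and
fixes $C_j$, we have $x\cdot[C_j]=0$ for all $j$. By the Mayer--Vietoris
sequence, $x=\alpha+\sigma\beta$ with $\alpha,\beta\in H_1(C_+,\Z)$. Invariance
says that $(\alpha-\beta)-\sigma(\alpha-\beta)$ vanishes in $H_1(C,\Z)$. By the
same sequence, $\alpha-\beta$ is a combination of the classes $[C_j]$. Thus
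$x=(\alpha-\beta)+(\beta+\sigma\beta)$ has the required form.
\end{proof}

Real tori which miss the theta divisor have long been studied, for instance by
Fay \cite[Chapter VI]{Fay} and, in connection with definite self-adjoint
representations, by Vinnikov \cite{V2}. For curves without real points, the
real part of the theta divisor is examined by Giavedoni \cite{Gia}. What the
classification of systems needs in addition is the number of pieces into which
the theta divisor cuts the tori that it does meet, and this is given by
Proposition~\ref{prop:main}.

\begin{thebibliography}{ACGH}

\bibitem[AS]{AS} E. Alves and N. C. Saldanha,
{\em On the homotopy type of intersections of two real Bruhat cells},
arXiv:2012.11651.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
{\em Geometry of algebraic curves}, Vol. I, Springer, 1985.

\bibitem[Bea]{Bea} A. Beauville, {\em Determinantal hypersurfaces},
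Michigan Math. J. {\bf 48} (2000), 39--64.

\bibitem[Fay]{Fay} J. D. Fay, {\em Theta functions on Riemann surfaces},
Lecture Notes in Math. {\bf 352}, Springer, 1973.

\bibitem[Fro]{Fro} P. A. Frolov,
{\em Connected components of real elliptic systems on the plane},
Dokl. Akad. Nauk SSSR {\bf 181} (1968), 1350--1353.

\bibitem[Gel]{Gel} I. M. Gelfand, {\em On elliptic equations},
Russian Math. Surveys {\bf 15}:3 (1960), 113--123.

\bibitem[GPS]{GPS} I. M. Gelfand, I. G. Petrovskii and G. E. Shilov,
{\em The theory of systems of partial differential equations},
Proc. Third All-Union Math. Congress (Moscow, 1956), Vol. 3, Moscow, 1958.

\bibitem[Gia]{Gia} P. Giavedoni, {\em Classification of real Riemann surfaces
and their Jacobians in the critical case}, arXiv:2307.10486.

\bibitem[GH]{GH} B. H. Gross and J. Harris, {\em Real algebraic curves},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 14} (1981), 157--182.

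\bibitem[HV]{HV} J. W. Helton and V. Vinnikov,
{\em Linear matrix inequality representation of sets},
Comm. Pure Appl. Math. {\bf 60} (2007), 654--674.

\bibitem[L1]{L1} P. D. Lax,
{\em Differential equations, difference equations and matrix theory},
Comm. Pure Appl. Math. {\bf 11} (1958), 175--194.

\bibitem[L2]{L2} P. D. Lax, {\em The multiplicity of eigenvalues},
Bull. Amer. Math. Soc. {\bf 6} (1982), 213--214.

\bibitem[LS]{LS} Le Khyu Zien and V. I. Shevchenko, {\em Homotopy
classification of Petrovskii elliptic systems of equations in the plane},
Dokl. Akad. Nauk SSSR {\bf 238} (1978), 26--28.

\bibitem[LPR]{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana,
{\em The Lax conjecture is true},
Proc. Amer. Math. Soc. {\bf 133} (2005), 2495--2499.

\bibitem[Nui]{Nui} W. Nuij, {\em A note on hyperbolic polynomials},
Math. Scand. {\bf 23} (1968), 69--72.

\bibitem[Sh1]{Sh1} V. I. Shevchenko,
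{\em On elliptic systems of three equations in four independent variables},
Dokl. Akad. Nauk SSSR {\bf 210} (1973), 1300--1302.

\bibitem[Sh2]{Sh2} V. I. Shevchenko, {\em Some estimates for the number of
connected components of a set of elliptic systems},
Dokl. Akad. Nauk SSSR {\bf 228} (1976), 322--324.

\bibitem[Uss]{Uss} A. T. Uss, {\em Homotopy classification of three- and
four-dimensional analogs of the Cauchy--Riemann system},
Differ. Equ. {\bf 40} (2004).

\bibitem[V1]{V1} V. Vinnikov, {\em Complete description of determinantal
representations of smooth irreducible curves},
Linear Algebra Appl. {\bf 125} (1989), 103--140.

\bibitem[V2]{V2} V. Vinnikov,
{\em Self-adjoint determinantal representations of real plane curves},
Math. Ann. {\bf 296} (1993), 453--479.

\end{thebibliography}

\end{document}
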